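\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\GSp{\operatorname{GSp}}
\def\Sp{\operatorname{Sp}}
\def\mult{\operatorname{mult}}
\def\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the bound for the image conductor]{A short proof of the Jones--Mayle bound for the image conductor of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
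Consider a principally polarized abelian variety over a number field whose adelic Galois image is open in $\GSp_{2g}(\hat{\Z})$. Jones, for $g=1$, and Mayle, for $g \geq 2$, bounded the conductor of this image by its index times an explicit product of primes. We give a short proof of their bound in all dimensions, by intersecting the image with pro-$\ell$ subgroups. It requires no analysis of entanglement, no simplicity theorem, and no theorem on lifting surjectivity from $\F_\ell$ to $\Z_\ell$. As a supplement, we use a theorem of Fontaine to remove the extra factor of $2$ that Mayle's bound carries for some abelian surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a principally polarized abelian variety $A/K$ of dimension $g \geq 1$. After a choice of symplectic basis, the action of $G_K \coloneqq \Gal(\overline{K}/K)$ on the torsion points of $A$ is given by a continuous homomorphism
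\[ \rho_A : G_K \to \GSp_{2g}(\hat{\Z}). \]
We are concerned with those $A$ for which the \textit{Galois image} $\rho_A(G_K)$ is open. By Serre \cite{Serre72}, they include all elliptic curves without complex multiplication; see \cite[\S1]{Mayle} for what is known in higher dimension. An open image contains the kernel of reduction modulo some positive integer. The smallest such integer is the \textit{image conductor} $m_A$.

The following bound is due to Jones \cite{Jones} for $g=1$, where it is sharp, and to Mayle \cite[Theorem 1.2]{Mayle} for $g \geq 2$. Our purpose is to give it a simpler proof.

\begin{theorem}[Jones, Mayle] \label{main}
Suppose that $\rho_A(G_K)$ is open in $\GSp_{2g}(\hat{\Z})$. Then
\[ m_A \leq 2 \cdot \mathcal{B}_A \cdot \left[ \GSp_{2g}(\hat{\Z}) : \rho_A(G_K) \right]\!, \]
where $\mathcal{B}_A$ is the product of the distinct primes $\ell$ for which one or more of the following holds:
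\begin{enumerate}
\item $\ell$ ramifies in $K$;
\item some prime of $K$ above $\ell$ is a prime of bad reduction for $A$;
\item $\ell = 2$ and $g = 2$.
\end{enumerate}
\end{theorem}

The earlier proofs study the \emph{projections} of the Galois image to the groups $\GSp_{2g}(\Z_\ell)$, and then use fiber products to control the entanglement between them. Mayle relies on the simplicity of $\operatorname{PSp}_{2g}(\F_\ell)$, on the lifting theorem of \cite{LSTX}, and on a divisibility result whose proof is carried over from \cite{Jones}. The case $g=1$ needs a separate analysis at the prime $3$.

We study \emph{intersections} instead. Let $q_\ell$ be the largest index with which the Galois image meets a pro-$\ell$ subgroup of $\GSp_{2g}(\Z_\ell)$. These numbers are pairwise coprime, so their product is at most the adelic index, whatever the entanglement may be. Moreover, the image contains the $q_\ell$th power of every transvection. From this we deduce that it contains the kernel of reduction modulo $2\mathcal{B}_A\prod_\ell q_\ell$.

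\begin{remark}
About $\Sp_{2g}(\F_\ell)$ we quote only that it is generated by transvections and is transitive on nonzero vectors. About $A$ we quote only the Weil pairing, the easy direction of the N\'eron--Ogg--Shafarevich criterion and, for $g=1$, the relation between the discriminant and the $2$-torsion.
\end{remark}

\begin{remark}
Our model is the classical fact that the level of a congruence subgroup of $\SL_2(\Z)$ is at most its index. There the level is detected by powers of unipotent matrices (Fricke, Wohlfahrt \cite{Wohlfahrt}) and is attained at a single cusp (Larcher \cite{Larcher}); see \cite{MS} for an account and generalizations. The idea of playing good reduction against the ramification of cyclotomic fields is taken from \cite{Jones,Mayle}.
\end{remark}

\begin{remark}
Mayle suggests in \cite[\S1]{Mayle} that condition (3) might be refined. In \S\ref{sec-fontaine} we show that it can be deleted. That section uses a deeper theorem, due to Fontaine, and plays no part in the proof of Theorem \ref{main}.
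\end{remark}

\section{Notation and preliminaries}

\subsection{Notation} \label{sec-notation}
The letter $\ell$ denotes a prime, and $1$ counts as a power of $\ell$. Put $\Omega \coloneqq \left(\begin{smallmatrix} 0 & I_g \\ -I_g & 0 \end{smallmatrix}\right)$. For a commutative ring $R$, the group $\GSp_{2g}(R)$ consists of the matrices $\gamma$ such that $\gamma^\intercal \Omega \gamma = \mult(\gamma)\Omega$ for some $\mult(\gamma) \in R^\times$, and $\Sp_{2g}(R)$ is the kernel of $\mult$. We write
\[ \Gamma_\ell \coloneqq \GSp_{2g}(\Z_\ell), \qquad \Gamma \coloneqq \GSp_{2g}(\hat{\Z}) = \prod_\ell \Gamma_\ell, \]
and we always regard $\Gamma_\ell$ as a \emph{subgroup} of $\Gamma$. On $\Gamma_\ell$, a bar denotes reduction modulo $\ell$. The commutator subgroup of a group $H$ is $H'$. For a positive integer $n$, set
\[ \Gamma_\ell(n) \coloneqq \{\gamma \in \Gamma_\ell : \gamma \equiv I \bmod n\Z_\ell\}, \qquad \Sigma_\ell(n) \coloneqq \Gamma_\ell(n) \cap \Sp_{2g}(\Z_\ell). \]
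These groups depend only on the $\ell$-part of $n$, and are pro-$\ell$ when $\ell \mid n$. The kernel of reduction modulo $n$ on $\Gamma$ is $\prod_\ell \Gamma_\ell(n)$.

For every $\ell$, including $2$, the group $1+2\ell\Z_\ell$ is topologically generated by $1+2\ell$. If $n$ is a power of $\ell$, its subgroup of $n$th powers is $1+2\ell n\Z_\ell$. We put
\[ D_\ell \coloneqq \{ d \in \Gamma_\ell(\ell) : \mult(d) \text{ topologically generates } 1+2\ell\Z_\ell \}. \]
This set is nonempty, as it contains $\diag((1+2\ell)I_g, I_g)$.

\subsection{Galois representations}
Call a prime of $K$ \textit{good} if it is unramified over $\Q$ and $A$ has good reduction there. All the arithmetic needed for Theorem \ref{main} is in the next lemma.

\begin{lemma} \label{inertia}
Suppose that a good prime $\mathcal{L}$ lies above $\ell$, and put $H \coloneqq \rho_A(G_K) \cap \Gamma_\ell$.
\begin{enumerate}
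\item The image of an inertia group at $\mathcal{L}$ lies in $H$, and $\mult(H) = \Z_\ell^\times$.
\item If $\ell = 2$ and $g = 1$, then $H$ meets $D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the maximal unramified extension of $K_{\mathcal{L}}$, so that $\Gal(\overline{F}/F)$ is the inertia group. By good reduction, this group fixes all torsion points of order prime to $\ell$ \cite[Theorem 1]{ST}. Its image therefore lies in $H$. Since $\ell$ is a uniformizer of $F$, the cyclotomic polynomials of $\ell$-power order are irreducible over $F$ by Eisenstein's criterion. Hence the cyclotomic character maps inertia onto $\Z_\ell^\times$. By the Weil pairing this character is $\mult \circ \rho_A$, which proves (1).

For (2), choose a Weierstrass equation over $K_{\mathcal{L}}$ whose discriminant $\Delta$ is a unit. As $2$ has odd valuation in $F$, Kummer theory shows that $\sqrt{2} \notin F(\sqrt{-1},\sqrt{\Delta})$. So some $\sigma \in \Gal(\overline{F}/F)$ fixes $\sqrt{-1}$ and $\sqrt{\Delta}$ and negates $\sqrt{2}$. It sends $\zeta_8 = (1+\sqrt{-1})/\sqrt{2}$ to $\zeta_8^5$. It also permutes the three points of order $2$ evenly, because the $2$-division cubic has discriminant $16\Delta$. Thus $\rho_A(\sigma^3) \in H$ is trivial modulo $2$ and has multiplier $5$ modulo $8$, so it lies in $D_2$.
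\end{proof}

\section{Symplectic groups}

The facts in this section are standard, and we include their proofs. For $v \in \Z_\ell^{2g}$, define the transvection
\[ t_v \coloneqq I + vv^\intercal\Omega \in \Sp_{2g}(\Z_\ell). \]
Since $v^\intercal \Omega v = 0$, we have $t_v^a = I + avv^\intercal\Omega$ for all $a \in \Z$. In particular, $t_v$ topologically generates a pro-$\ell$ group. Recall that $\Sp_{2g}(\F_\ell)$ is generated by the $\bar{t}_v$ and is transitive on the nonzero vectors of $\F_\ell^{2g}$ \cite[Chapter III]{Artin}.

\subsection{Congruence subgroups}
We argue by successive approximation, as in \cite[IV-23]{SerreBook}.

\begin{lemma} \label{generate}
If $n$ is a power of $\ell$, then the elements $t_v^n$ topologically generate $\Sigma_\ell(n)$.
\end{lemma}

\begin{proof}
It suffices to show, for each power $k \geq n$ of $\ell$, that every $\gamma \in \Sigma_\ell(k)$ is congruent modulo $k\ell$ to a product of elements $t_v^k$. For $k=1$ this was just recalled. For $k>1$, write $\gamma = I + kY\Omega$. The relation $\gamma^\intercal\Omega\gamma = \Omega$ gives $Y \equiv Y^\intercal \pmod{\ell}$. The symmetric matrices are spanned by the $vv^\intercal$ with $v$ of the form $e_i$ or $e_i+e_j$, where the $e_i$ are the standard basis vectors. Hence $Y \equiv \sum_v a_v vv^\intercal \pmod{\ell}$ for some integers $a_v \geq 0$, and $\gamma \equiv \prod_v t_v^{ka_v} \pmod{k\ell}$.
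\end{proof}

\begin{corollary} \label{sp-to-gsp}
Let $n$ be a power of $\ell$ and let $d \in D_\ell$. A closed subgroup of $\Gamma$ that contains $\Sigma_\ell(\ell n)$ and $d^n$ also contains $\Gamma_\ell(2\ell n)$.
\end{corollary}

\begin{proof}
Let $C$ be the closed subgroup generated by $d^n$. Then $C \subseteq \Gamma_\ell(\ell n)$ by the binomial theorem, and $\mult(C) = 1+2\ell n\Z_\ell$ by \S\ref{sec-notation}. So each $\gamma \in \Gamma_\ell(2\ell n)$ has the same multiplier as some $c \in C$, and then $\gamma c^{-1} \in \Sigma_\ell(\ell n)$.
\end{proof}

\subsection{Commutators}
The relation used below for $g \geq 3$ is the matrix form of the lantern relation from the theory of mapping class groups.

\begin{lemma} \label{commutator}
If $\ell$ is odd or $g \geq 3$, then $\GSp_{2g}(\F_\ell)' = \Sp_{2g}(\F_\ell)$.
\end{lemma}

\begin{proof}
For symplectic $\gamma$ we have $\gamma t_v \gamma^{-1} = t_{\gamma v}$, and likewise over $\F_\ell$. So the $\bar{t}_v$ with $v \not\equiv 0 \pmod{\ell}$ all have the same image $\tau$ in the abelianization of $\GSp_{2g}(\F_\ell)$, and we must show that $\tau = 1$. The matrix $\diag(I_g,-I_g)$ conjugates $t_{e_1}$ to its inverse, so $\tau^2 = 1 = \tau^\ell$. This settles odd $\ell$. If $g \geq 3$, then
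\[ t_{e_1+e_2+e_3}\, t_{e_1} t_{e_2} t_{e_3} = t_{e_1+e_2}\, t_{e_1+e_3}\, t_{e_2+e_3}, \]
as one sees by adding the upper right blocks. Hence $\tau^4 = \tau^3$.
\end{proof}

\section{Proof of Theorem \ref{main}, assuming two propositions}

For an open subgroup $G \subseteq \Gamma$, define
\[ q_\ell \coloneqq \max \{ [S : S \cap G] : S \text{ is a closed pro-$\ell$ subgroup of } \Gamma_\ell \}. \]
Each of these indices is a power of $\ell$ and is at most $[\Gamma : G]$, so the maximum exists. The first proposition holds for every open subgroup. The second saves a factor of $\ell$ for Galois images.

\begin{proposition} \label{prop-group}
Let $G \subseteq \Gamma$ be an open subgroup. Then
\begin{enumerate}
\item $q_\ell = 1$ for all but finitely many $\ell$, and $\prod_\ell q_\ell \leq [\Gamma : G]$;
\item $G$ contains $\Sigma_\ell(q_\ell)$ and $\Gamma_\ell(2\ell q_\ell)$ for every $\ell$.
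\end{enumerate}
\end{proposition}

\begin{proposition} \label{prop-arith}
Suppose that $G = \rho_A(G_K)$ is open. If $\ell \nmid \mathcal{B}_A$, then $G$ contains $\Gamma_\ell(2q_\ell)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G \coloneqq \rho_A(G_K)$ and $M \coloneqq 2\mathcal{B}_A\prod_\ell q_\ell$. The group $\Gamma_\ell(M)$ equals $\Gamma_\ell(2\ell q_\ell)$ if $\ell \mid \mathcal{B}_A$, and equals $\Gamma_\ell(2q_\ell)$ otherwise. By the two propositions, it lies in $G$ in both cases. Since $G$ is closed, it contains $\prod_\ell \Gamma_\ell(M)$. Therefore
\[ m_A \leq M \leq 2 \cdot \mathcal{B}_A \cdot [\Gamma : G]. \qedhere \]
\end{proof}

\section{Proof of Proposition \ref{prop-group}}

For each $\ell$ in a finite set $T$ of primes, choose $S_\ell \subseteq \Gamma_\ell$ attaining the maximum $q_\ell$. Put $S \coloneqq \prod_{\ell \in T} S_\ell$. As $S_\ell$ is normal in $S$, the number
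\[ q_\ell = [S_\ell : S_\ell \cap G] = [S_\ell (S \cap G) : S \cap G] \]
divides $[S : S \cap G]$. The $q_\ell$ are pairwise coprime, so
\[ \prod_{\ell \in T} q_\ell \leq [S : S \cap G] \leq [\Gamma : G]. \]
Since $T$ is arbitrary, (1) follows.

Now let $S \subseteq \Gamma_\ell$ be any closed pro-$\ell$ subgroup, and let $n$ be a power of $\ell$. Then
\begin{equation} \label{powers}
[S : S \cap G] \leq n \quad \Longrightarrow \quad x^n \in G \text{ for all } x \in S.
\end{equation}
Indeed, the orbit of the trivial coset of $S/(S \cap G)$ under $x$ has $\ell$-power length. That length is at most $n$, so it divides $n$.

By (\ref{powers}), the group $G$ contains $t_v^{q_\ell}$ for all $v$ and $d^{q_\ell}$ for all $d \in D_\ell$. Lemma \ref{generate} gives $\Sigma_\ell(q_\ell) \subseteq G$, and then Corollary \ref{sp-to-gsp} with $n = q_\ell$ gives $\Gamma_\ell(2\ell q_\ell) \subseteq G$. This proves (2). \qed

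\section{Proof of Proposition \ref{prop-arith}} \label{sec-arith}

Write $q \coloneqq q_\ell$, $H \coloneqq G \cap \Gamma_\ell$, and $P \coloneqq \Gamma_\ell(\ell)$. We have $\Sigma_\ell(q) \subseteq H$ by Proposition \ref{prop-group}, and $\mult(H) = \Z_\ell^\times$ by Lemma \ref{inertia}(1). If $q = 1$, these two facts give $H = \Gamma_\ell$ and we are done. Assume that $q > 1$. By Corollary \ref{sp-to-gsp} with $n = q/\ell$, it suffices to find
\begin{equation} \label{goal}
d \in D_\ell \quad \text{such that} \quad d^{q/\ell} \in H.
\end{equation}

If $[P : P \cap G] \leq q/\ell$, then every $d \in D_\ell$ satisfies (\ref{goal}), by (\ref{powers}). If $\ell = 2$ and $g=1$, then Lemma \ref{inertia}(2) supplies $d$. The case $\ell = g = 2$ is excluded because $\ell \nmid \mathcal{B}_A$. We may therefore assume that $[P : P \cap G] = q$, and that $\ell$ is odd or $g \geq 3$.

For any $v$, the group $S \coloneqq P\langle t_v \rangle$ is closed and pro-$\ell$, since $P$ is normal in $\Gamma_\ell$ and $t_v^\ell \in P$. By the maximality of $q$, the injection $P/(P \cap G) \to S/(S \cap G)$ is a bijection. Hence $t_v \in PH$. Thus $\bar{H}$ contains every $\bar{t}_v$, and since $\mult(\bar{H}) = \F_\ell^\times$, we get $\bar{H} = \GSp_{2g}(\F_\ell)$. By Lemma \ref{commutator}, the group $H'$ reduces onto $\Sp_{2g}(\F_\ell)$.

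Choose $h \in H$ with $\mult(h) = 1+2\ell$. Then $\bar{h} \in \Sp_{2g}(\F_\ell)$, so $\bar{h} = \bar{c}$ for some $c \in H'$. The element $d \coloneqq hc^{-1}$ lies in $H \cap P$ and has multiplier $1+2\ell$, so it satisfies (\ref{goal}). \qed

\section{A refinement from higher ramification} \label{sec-fontaine}

The proof of Theorem \ref{main} is complete. We end by explaining its exceptional cases and removing condition (3).

When $\ell = 2$ and $g \leq 2$, the equality $\mult(H) = \Z_2^\times$ is not enough by itself. The group $\Sp_{2g}(\F_2)$ is then isomorphic to $S_3$ or $S_6$, and so has a sign character $\epsilon$. The kernel of $\gamma \mapsto \epsilon(\bar{\gamma})\left(\frac{8}{\mult \gamma}\right)$ on $\Gamma_2$ has index $2$ and surjective multiplier, yet it does not contain $\Gamma_2(4)$ (compare \cite{DD,Jones}). For $g=1$, the discriminant excluded this group in Lemma \ref{inertia}(2). The following special case of \cite[Th\'eor\`eme A]{Fontaine} excludes it for $g = 2$ as well. We write $G_L^w$ for the ramification subgroups of $\Gal(\overline{L}/L)$ in the upper numbering of \cite{SerreLF}; Fontaine's indices are larger by one.

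\begin{theorem}[Fontaine, 1985] \label{fontaine}
Let $L/\Q_\ell$ be a finite unramified extension, and let $J$ be a finite flat commutative group scheme over $\mathcal{O}_L$ that is killed by $\ell$. Then $G_L^w$ acts trivially on $J(\overline{L})$ for all $w > 1/(\ell-1)$.
\end{theorem}

\begin{corollary}
Theorem \ref{main} remains true when $\mathcal{B}_A$ is replaced by the product of the primes $\ell$ above which $K$ has no good prime. In particular, condition \textup{(3)} may be omitted.
\end{corollary}

\begin{proof}
We must prove the conclusion of Proposition \ref{prop-arith} assuming only that a good prime $\mathcal{L}$ lies above $\ell$. The first paragraph of \S\ref{sec-arith} still applies, so it suffices to show that $H$ meets $D_\ell$. Let $L \coloneqq K_{\mathcal{L}}$, and take $w = 1$ if $\ell$ is odd and $w = 2$ if $\ell = 2$. By good reduction, $A[\ell]$ extends to a finite flat group scheme over $\mathcal{O}_L$ killed by $\ell$. So Lemma \ref{inertia}(1) and Theorem \ref{fontaine} give $\rho_A(G_L^w) \subseteq H \cap \Gamma_\ell(\ell)$. Since $L/\Q_\ell$ is unramified, $G_L^w = G_{\Q_\ell}^w$. The cyclotomic character maps this group onto $1+\ell^w\Z_\ell = 1+2\ell\Z_\ell$ \cite[Chapter IV, \S4]{SerreLF}. Hence $\rho_A(G_L^w)$ contains an element of $D_\ell$.
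\end{proof}

\end{document}
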